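\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\LL}{\mathbb L}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sE}{\mathsf E}
\newcommand{\sS}{\mathsf S}
\newcommand{\sZ}{\mathsf Z}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Nest}{Nest}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
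\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title[Motives of nested and graded Quot schemes]{Virtual counts as actual counts:\\ motives of nested and graded Quot schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the motives of all nested Quot schemes at a point of a smooth surface add up to an explicit MacMahon-type product. Over a finite field, this counts all chains of finite colength ideals in $\FF_q[[x_1,x_2]]$. We then treat graded Quot schemes on $\A^3$, for a class of gradings that includes the standard one. A weighted sum of their motives is computed by monomial ideals, is a Laurent polynomial in $\LL^{1/2}$, and satisfies a functional equation. As a consequence we bound the dimension of every standard graded Hilbert scheme of points in three variables. The source of these results is that the virtual motive of an equivariant Quot scheme of $\A^3$ is a positive combination of ordinary motives.
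\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

Let $R=\CC[x_1,x_2,x_3]$. Beentjes and Ricolfi \cite[Thm.~2.6]{BR} showed that the Quot scheme of length $n$ quotients of $R^r$ is a global critical locus. It therefore has a virtual motive in the sense of Behrend--Bryan--Szendr\H{o}i \cite{BBS}, and one has
\begin{equation}\label{virtual}
\sum_{n\geq 0}\,[\Quot_{\A^3}(\mathcal O^r,n)]_{\mathrm{vir}}\,t^n=\prod_{m\geq 1}\prod_{k=0}^{rm-1}\bigl(1-\LL^{2+k-rm/2}t^m\bigr)^{-1}.
\end{equation}
This is proved in \cite{BBS} for $r=1$, and is due to Ricolfi and Cazzaniga in general, see \cite[Prop.~2.7]{BR}.

The formula is simple, but the schemes are not. Their components, dimensions and ordinary motives are the subject of old open problems \cite{Jel}. It is hard to learn anything about these from \eqref{virtual}, because a virtual motive weights each point by its vanishing cycles, and such weights can cancel.

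In this paper we remove the cancellation. We show that \eqref{virtual}, and its analogues for the orbifolds $[\A^3/\mu_\kappa]$, count \emph{graded} quotients of $R^r$, each with a weight that is a power of $\LL^{1/2}$. Donaldson--Thomas (DT) theory then gives exact statements about two classical families of singular moduli spaces: nested Quot schemes on surfaces, and graded Quot schemes in three variables.

\subsection{Main results}
Let $A=\CC[[x_1,x_2]]$ and $r\geq1$. For a partition $\lambda=(\lambda_0\geq\lambda_1\geq\cdots)$, the punctual nested Quot scheme $\Nest_r^\lambda$ parametrises chains of submodules
\[
K_0\subset K_1\subset\cdots\subset A^r,\qquad \dim A^r/K_j=\lambda_j.
\]
These schemes are singular and reducible in general, and no general formula for their motives is known, even for $r=1$. In Section~\ref{sec:nested} we compute their sum.

\begin{thm}\label{thmA}
One has
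\begin{equation}\label{eqA}
\sum_\lambda\,[\Nest_r^\lambda]\,t^{|\lambda|}=\prod_{m\geq1}\prod_{k=0}^{rm-1}\bigl(1-\LL^kt^m\bigr)^{-1}.
\end{equation}
If $\mathcal F$ is a locally free sheaf of rank $r$ on a smooth surface $S$ over $\FF_q$, with zeta function $\zeta_S(t)$, then
\begin{equation}\label{eqAglobal}
\sum_{K_0\subset K_1\subset\cdots\subset\mathcal F}t^{\sum_jh^0(\mathcal F/K_j)}=\prod_{m\geq1}\prod_{k=0}^{rm-1}\zeta_S(q^kt^m).
\end{equation}
The sum runs over all chains of subsheaves of finite colength with $K_j=\mathcal F$ for $j\gg0$.
\end{thm}

A chain $(K_j)$ is the same as a submodule $\bigoplus_jK_jx_3^j$ that is homogeneous in $x_3$. This suggests looking at other gradings. Give $x_i$ degree $w_i\in\NN$, put $\kappa=w_1+w_2+w_3>0$, and assume that
\begin{equation}\label{coprime}
\gcd(w_i,\kappa)=1,\qquad i=1,2,3.
\end{equation}
The main examples are $w=(0,0,1)$ and $w=(1,1,1)$. For a finitely supported function $h\colon\NN\to\NN$, let $\Quot^h$ be the scheme of graded quotients of $R^r$ with Hilbert function $h$ \cite{HS}. For $r=1$ we write $\Hilb^h$. Let $\bar h\in\NN^{\ZZ/\kappa}$ be the vector of sums of $h$ over the residue classes modulo $\kappa$. Define
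\begin{equation}\label{defv}
v(h)=r\bar h_0-\sum_jh_j^2+\sum_{i=1}^3\sum_{j,k}\varepsilon(k-j-w_i)\,h_jh_k,
\end{equation}
where $\varepsilon(m)$ is $1$ if $m\in\{0,\kappa,2\kappa,\dots\}$, is $-1$ if $m\in\{-\kappa,-2\kappa,\dots\}$, and is $0$ otherwise. We study the series
\[
\sZ=\sum_h\LL^{-v(h)/2}\,[\Quot^h]\,z^{\bar h}
\]
in variables $z_j$, $j\in\ZZ/\kappa$. Put $\delta=(1,\dots,1)$ and $t=z^\delta$, and set
\[
\sE_c=\prod_{m\geq1}\frac{1-\LL^{c-rm/2}t^m}{1-\LL^{c+rm/2}t^m}.
\]

The torus $(\CC^\times)^3\times(\CC^\times)^r$ acts on the Quot schemes of $R^r$. Let $\mathbf T_0$ be the subtorus preserving the volume form of $\A^3$. Its fixed points are the direct sums $K_\pi\subset R^r$ of monomial ideals, indexed by $r$-tuples $\pi$ of plane partitions. Write $\bar\pi$ for the vector $\bar h$ of $R^r/K_\pi$, and $T_\pi$ for the part of $\Hom_R(K_\pi,R^r/K_\pi)$ in degrees divisible by $\kappa$. Fix a real cocharacter $\sigma$ of $\mathbf T_0$ that is nonzero on every nontrivial character, and whose weights on $\A^3$ satisfy $\sigma_1<0<\sigma_2,\sigma_3$. Let $\ind(\pi)$ be the number of positive $\sigma$-weights on $T_\pi$ minus the number of negative ones.

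\begin{thm}\label{thmB}
One has
\begin{equation}\label{eqB}
\sZ=\sE_1\cdot\sum_\pi\LL^{\ind(\pi)/2}z^{\bar\pi}.
\end{equation}
In particular, the coefficients of $\sZ$ are Laurent polynomials in $\LL^{1/2}$. If $\sZ^\vee$ denotes the result of replacing $\LL^{1/2}$ by $\LL^{-1/2}$, then
\begin{equation}\label{eqFE}
\sZ=\sE_{-1}\sE_0\sE_1\cdot\sZ^\vee.
\end{equation}
Formula \eqref{eqB} also holds over every finite field $\FF_q$, with numbers of points in place of motives and $q$ in place of $\LL$.
\end{thm}

In two variables, graded Hilbert schemes are smooth \cite{Evain}, and the Bia{\l}ynicki-Birula decomposition computes their motives from monomial ideals. In three variables the standard graded scheme $\Hilb^{(1,3,2,1)}$ is already reducible \cite[Thm.~3.5]{CEVV}. Theorem~\ref{thmB} says that the fixed point formula, and a form of Poincar\'e duality, are restored once one sums over all $h$ with given $\bar h$.

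Leading terms of ordinary motives cannot cancel, so Theorem~\ref{thmB} controls dimensions. Call $h$ \emph{admissible} if $\Quot^h\neq\emptyset$.

\begin{thm}\label{thmC}
For every admissible $h$,
\begin{equation}\label{eqC}
\dim\Quot^h\leq\tfrac12v(h)+\tfrac12\max_{h',m}\bigl(v(h')+(r+2)m\bigr),
\end{equation}
where $h'$ is admissible, $m\geq0$ and $\bar h'+m\delta=\bar h$. Moreover, for each $\alpha\in\NN^{\ZZ/\kappa}$ coming from an admissible function,
\begin{equation}\label{eqCexact}
\max_{\bar h=\alpha}\bigl(2\dim\Quot^h-v(h)\bigr)=\max_{\bar\pi+m\delta=\alpha}\bigl(\ind(\pi)+(r+2)m\bigr),
\end{equation}
where again $h$ is admissible and $m\geq0$.
\end{thm}

The bound applies to all irreducible components, including those whose general point has special syzygies. We evaluate it for the standard grading in Proposition~\ref{prop:standard}. Here is what it gives for the homogeneous members of the loci of $2$-step ideals studied in \cite{GGGL,Sivic}.

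\begin{corollary}\label{cor:twostep}
Let $w=(1,1,1)$ and $r=1$, and put $D=\binom{d+2}2$. Let $h$ agree with the Hilbert function of $R$ in degrees less than $d$, with $h_d=s\leq D$, $h_{d+1}=s'$ and $h_j=0$ for $j>d+1$. If $s-s'\geq\max(D-s,s')$, then every irreducible component of $\Hilb^h$ has dimension
\[
s(D-s)+s'(D-s')-3s'(D-s)+O(d^3),
\]
with an absolute implied constant.
\end{corollary}

The main term is typically of order $d^4$.

\begin{remark}
Our results stop at graded quotients. They do not determine the motive or the dimension of the whole of $\Quot_{\A^3}(\mathcal O^r,n)$; we explain the obstacle in Section~\ref{sec:open}. We also do not address the rationality questions of \cite[Sec.~6.3]{BR}.
\end{remark}

\subsection{Previous work on motives and localisation}
The motives of Hilbert schemes of points on surfaces were computed by Ellingsrud--Str\o mme and G\"ottsche \cite{ES,Goe}, and those of Quot schemes by Mozgovoy \cite{Moz}. For nested Hilbert schemes, Cheah \cite{Cheah} treated the smooth case of colengths $(n,n+1)$. Fasola--Graffeo--Lewa\'nski--Ricolfi \cite{FGLR} treated the colengths $(2,n)$ and $(3,n)$. For the components of longer nestings see \cite{RT,GGGL,GL}. Large families of homogeneous ideals in three variables go back to Iarrobino \cite{Iar}. The classical upper bound $O(n^{4/3})$ for their dimension is due to Brian\c con--Iarrobino \cite{BI}, and does not depend on the Hilbert function.

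Our tools come from motivic DT theory. Lemma~\ref{lem:local} combines the Bia{\l}ynicki-Birula decomposition with the dimensional reduction of \cite{BBS,Mor}. A numerical relative, for shifted cotangent bundles, is due to Jiang--Thomas \cite{JT}. The recursion of Section~\ref{sec:framing} is the one used in \cite{BBS,Mor}. For $r=1$, the right hand side of \eqref{eqB} is Descombes' formula for the cohomological DT series of $[\A^3/\mu_\kappa]$ \cite{Des1}. Sections~\ref{sec:tools} and~\ref{sec:monomial} follow his strategy of splitting off invertible parts and localising, and he also obtains a duality for BPS invariants in this way. What is new here is the identification of these virtual series with sums of ordinary motives of nested and graded Quot schemes, and its use to bound dimensions.

\subsection*{Conventions}
We work over $\CC$, except where finite fields are mentioned. Motives are taken in the ring
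\[
\mathcal M=K(\mathrm{Var}/\CC)\bigl[\LL^{\pm1/2},(\LL^i-1)^{-1}:i\geq1\bigr],
\]
in which stacks with affine stabilisers have classes. The \emph{weight polynomial} of a graded mixed Hodge structure $H^\bullet$ is $P(H^\bullet)=\sum_{i,k}(-1)^i\dim\mathrm{gr}^W_kH^i\cdot y^k$. Applied to $H_c^\bullet$, it gives a ring homomorphism $P\colon\mathcal M\to\QQ(y)$ with $P(\LL^{1/2})=y$. For a nonempty variety $Y$, possibly reducible, $P(Y)$ is a polynomial of degree $2\dim Y$ with positive leading coefficient. The map $P$ is injective on the subring
\[
\Lambda=\ZZ\bigl[\LL^{\pm1/2},(\LL^i-1)^{-1}:i\geq1\bigr]\subset\mathcal M.
\]

\section{Graded quotients inside a critical locus}\label{sec:graded}

In this section we express $\sZ$ through the fibres of a potential on a smooth variety. Assumption \eqref{coprime} is not needed until Section~\ref{sec:tools}.

\subsection{Functions of weight one}
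For a variety $Y$ with a regular function $f$, put
\[
e(Y)=[f^{-1}(0)]-[f^{-1}(1)].
\]
This is additive over locally closed decompositions of $Y$. We say that $f$ has \emph{weight one} for a $\Gm$-action if $f(s\cdot p)=sf(p)$. In that case $f$ is a trivial fibration over $\A^1\setminus0$. If $(Y',f')$ is a second such pair and $Y\times Y'$ carries $f+f'$, then
\begin{equation}\label{mult}
e(Y\times Y')=e(Y)e(Y').
\end{equation}
Indeed, write $Y_c$ and $Y'_c$ for the classes of the fibres. The fibres of $f+f'$ over $0$ and $1$ have classes $Y_0Y_0'+(\LL-1)Y_1Y_1'$ and $Y_0Y_1'+Y_1Y_0'+(\LL-2)Y_1Y_1'$.

We call a $\Gm$-action on $Y$ \emph{contracting} if $Y$ has a proper equivariant morphism to a representation with nonnegative weights. Then $\lim_{s\to0}s\cdot p$ exists for all $p\in Y$. A subset of $Y$ is \emph{saturated} if it is the common zero locus of some invariant regular functions. If $Y$ is smooth and $F$ is a component of the fixed locus, we write $F^+$ for the set of points with limit in $F$, and $d^+(F)$ for the number of positive weights on $T_Y|_F$.

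\begin{lemma}\label{lem:local}
Let $Y$ be a smooth quasi-projective variety with a contracting action, let $f$ have weight one, and let $W\subset Y$ be saturated. Then
\[
e(W)=\sum_F\LL^{d^+(F)}\,[F\cap W\cap\Crit f],
\]
where $F$ runs over the components of the fixed locus.
\end{lemma}

\begin{proof}
By \cite[Thm.~4.1]{BB}, the sets $F^+$ are locally closed, and $F$ is covered by open sets $U$ over which $F^+$ is equivariantly isomorphic to $U\times\A^{d^+(F)}$, with a linear action of positive weights on the second factor. The sets $F^+$ partition $Y$, and a point lies in $W$ if and only if its limit does.

A function of weight one on $U\times\A^{d^+(F)}$ has the form $\sum_ig_i\xi_i$, where $g_i\in\mathcal O(U)$ and the $\xi_i$ are the coordinates of weight one. Over the locus where some $g_i$ is nonzero, $f^{-1}(0)$ and $f^{-1}(1)$ are affine bundles of the same rank, so they cancel. Over the locus where all $g_i$ vanish, $f$ is zero on the whole fibre, which contributes the factor $\LL^{d^+(F)}$. Finally, at a fixed point $df$ kills every weight space except that of weight one. Hence the common zero locus of the $g_i$ is $U\cap\Crit f$.
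\end{proof}

\subsection{The McKay quiver}
For $\alpha\in\NN^{\ZZ/\kappa}$, fix a $\ZZ/\kappa$-graded vector space $V=\bigoplus V_j$ of dimension $\alpha$, and let $G_\alpha=\prod_j\GL(V_j)$. Let $\mathcal R_\alpha$ be the space of triples $(X_1,X_2,X_3)$ of endomorphisms of $V$, with $X_i$ of degree $w_i$. Setting $w_0=0$, define
\[
a_i(\alpha,\beta)=\sum_j\alpha_j\beta_{j+w_i},\qquad\chi=a_0-a_1-a_2-a_3.
\]
Let $U_\alpha\subset\mathcal R_\alpha\times V_0^r$ be the open set where the vectors $u_1,\dots,u_r\in V_0$ generate $V$ under the $X_i$. The group $G_\alpha$ acts freely on $U_\alpha$. By \cite{King}, the quotient
\[
N_\alpha=U_\alpha/G_\alpha
\]
is smooth, and projective over the affine quotient $B_\alpha=\mathcal R_\alpha/\!/G_\alpha$. If nonempty, it has dimension $n_\alpha=r\alpha_0-\chi(\alpha,\alpha)$. For $\kappa=1$ it is the non-commutative Quot scheme of \cite{BR}.

All these spaces carry the function $f=\Tr X_1[X_2,X_3]$. The trace pairing between endomorphisms of opposite degrees is perfect, so $\Crit f$ is cut out scheme-theoretically by the commutators $[X_i,X_j]$. Thus
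\[
Q_\alpha=\Crit f\subset N_\alpha
\]
is the scheme of $\ZZ/\kappa$-graded quotients of $R^r$ of dimension $\alpha$.

For a proper subset $J\subsetneq\{1,2,3\}$, a superscript $J$ denotes the locus where $X_j$ is nilpotent for each $j\in J$. Scaling a single matrix $X_i$ is a contracting action on $N_\alpha$ for which $f$ has weight one. If $i\notin J$, then $N_\alpha^J$ is saturated for this action. We form the series
\[
\sZ^J=\sum_\alpha\LL^{-n_\alpha/2}e(N_\alpha^J)\,z^\alpha,\qquad
\sS^J=\sum_\alpha\LL^{\chi(\alpha,\alpha)/2}\,\frac{e(\mathcal R^J_\alpha)}{[G_\alpha]}\,z^\alpha.
\]
The coefficients of $\sZ^\emptyset$ are the expressions by which virtual motives are computed in \cite{BBS}.

\subsection{The fixed locus}

\begin{prop}\label{prop:key}
One has $\sZ^\emptyset=\sZ$. For $w=(0,0,1)$ one also has
\[
\sZ^{\{1,2\}}=\sum_\lambda\,[\Nest^\lambda_r]\,(\LL^{-r/2}t)^{|\lambda|}.
\]
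\end{prop}

\begin{proof}
Let $\Gm$ act on $N_\alpha$ by $X_i\mapsto s^{w_i}X_i$. After conjugating by $s^{-j}$ on $V_j$, for $0\leq j<\kappa$, the block of $X_i$ with source $V_j$ is scaled by $s^{\kappa\lfloor(j+w_i)/\kappa\rfloor}$. So the action factors through $s\mapsto s^\kappa$. The resulting action is contracting, and $f$ has weight one for it.

Since $G_\alpha$ acts freely, a point is fixed exactly when the scaling is induced by a cocharacter of $G_\alpha$. This means that $V$ has a $\ZZ$-grading $V=\bigoplus M_j$ in which $X_i$ has degree $w_i$ and the $u_a$ have degree $0$. As the $u_a$ generate $V$, this grading is nonnegative and refines the given one. The fixed locus is therefore a finite disjoint union of open and closed subschemes $N^h$, where $h_j=\dim M_j$ and $\bar h=\alpha$. Moreover $N^h\cap\Crit f=\Quot^h$.

At such a point the tangent space of $N_\alpha$ is $\mathcal R_\alpha+V_0^r-\mathrm{Lie}\,G_\alpha$, as a virtual representation. Its pieces and their weights are as follows, each piece being present when its weight is an integer:
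\[
\begin{array}{ll}
\Hom(M_j,M_k)\text{ in the matrix }X_i, & \text{of weight }-(k-j-w_i)/\kappa;\\
M_k^r\text{ in }V_0^r, & \text{of weight }-k/\kappa;\\
\Hom(M_j,M_k)\text{ in }\mathrm{Lie}\,G_\alpha, & \text{of weight }-(k-j)/\kappa.
\end{array}
\]
The integer $n_\alpha-2d^+$ counts nonpositive weights with sign $+1$ and positive weights with sign $-1$. The first row contributes the triple sum in \eqref{defv}, and the second contributes $r\bar h_0$. In the third row the terms $(j,k)$ and $(k,j)$ cancel for $j\neq k$, leaving $-\sum h_j^2$. Hence
\[
n_\alpha-2d^+(N^h)=v(h),
\]
and Lemma~\ref{lem:local} gives the first claim.

If $w=(0,0,1)$, the three values of $i$ in \eqref{defv} contribute $\sum h_j^2$, $\sum h_j^2$ and $-\sum h_j^2$. So $v(h)=r\sum h_j$. A graded submodule of $R^r$ is $\bigoplus K_jx_3^j$ for an increasing chain of submodules $K_j\subset\CC[x_1,x_2]^r$. The matrices $X_1,X_2$ are nilpotent exactly when all quotients are supported at the origin. The second claim is therefore Lemma~\ref{lem:local} for $W=N_\alpha^{\{1,2\}}$.
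\end{proof}

\section{Nested quotients on a surface}\label{sec:nested}

We now prove Theorem~\ref{thmA}. The first step holds for every grading and will be used again later.

\subsection{Removing the framing}\label{sec:framing}
Define an associative product $\star$ on series in $z$, and an automorphism $\tau$ of it, by
\[
z^\alpha\star z^\beta=\LL^{(\chi(\alpha,\beta)-\chi(\beta,\alpha))/2}z^{\alpha+\beta},\qquad\tau(z^\alpha)=\LL^{r\alpha_0/2}z^\alpha.
\]
Since $a_i(\alpha,\delta)=a_i(\delta,\alpha)=\sum_j\alpha_j$, the $\star$-product with a series in $t$ is the ordinary product.

\begin{lemma}\label{lem:framing}
One has $\tau(\sS^J)=\sZ^J\star\tau^{-1}(\sS^J)$.
\end{lemma}

\begin{proof}
Stratify $\mathcal R_\gamma^J\times V_0^r$ by the dimension $\alpha$ of the subspace generated by the $u_a$, and put $\beta=\gamma-\alpha$. The stratum is a Zariski locally trivial fibration over a product of Grassmannians, of class
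\[
\LL^{-a_0(\beta,\alpha)}\frac{[G_\gamma]}{[G_\alpha][G_\beta]}.
\]
Its fibre consists of block triangular triples with generating vectors for the first block. A block triangular matrix is nilpotent if and only if its diagonal blocks are. So the fibre is
\[
U^J_\alpha\times\mathcal R^J_\beta\times\A^{(a_1+a_2+a_3)(\beta,\alpha)},
\]
and $f$ is the sum of the potentials of the first two factors. Using \eqref{mult} and $e(U_\alpha^J)=[G_\alpha]e(N_\alpha^J)$, we find
\[
\LL^{r\gamma_0}\frac{e(\mathcal R_\gamma^J)}{[G_\gamma]}=\sum_{\alpha+\beta=\gamma}\LL^{-\chi(\beta,\alpha)}e(N^J_\alpha)\frac{e(\mathcal R^J_\beta)}{[G_\beta]}.
\]
Now multiply by $\LL^{(\chi(\gamma,\gamma)-r\gamma_0)/2}$.
\end{proof}

Suppose $3\notin J$. Let $C^J_\alpha$ be the variety of commuting pairs $(X_1,X_2)$ of degrees $w_1,w_2$ with $X_j$ nilpotent for $j\in J$. The function $f=\Tr[X_1,X_2]X_3$ is linear in $X_3$, and vanishes identically exactly over $C^J_\alpha$. Hence $e(\mathcal R_\alpha^J)=\LL^{a_3(\alpha,\alpha)}[C_\alpha^J]$, that is,
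\begin{equation}\label{reduction}
\sS^J=\sum_\alpha\LL^{b(\alpha)/2}\frac{[C_\alpha^J]}{[G_\alpha]}z^\alpha,\qquad b(\alpha)=(a_0-a_1-a_2+a_3)(\alpha,\alpha).
\end{equation}

\subsection{Calculation}
Take $w=(0,0,1)$ and $J=\{1,2\}$, so that $b=0$. Suppose $X_1$ has $c_m$ Jordan blocks of size $m$. Its centraliser algebra, modulo the radical, is a product of matrix algebras of sizes $c_m$. Nilpotency and invertibility can both be tested modulo the radical. The nilpotent $c\times c$ matrices have class $\LL^{c^2-c}$. Summing over Jordan types and using Euler's identity, we get
\[
\sS^{\{1,2\}}=\prod_{m\geq1}\sum_{c\geq0}\frac{\LL^{c^2-c}}{[\GL_c]}t^{mc}=\prod_{m\geq1}\varphi(t^m),
\qquad\text{where }\ \varphi(\LL u)=\frac{\varphi(u)}{1-u}.
\]
By Proposition~\ref{prop:key} and Lemma~\ref{lem:framing},
\[
\sum_\lambda\,[\Nest_r^\lambda]\,t^{|\lambda|}=\prod_{m\geq1}\frac{\varphi(\LL^{rm}t^m)}{\varphi(t^m)}=\prod_{m\geq1}\prod_{k=0}^{rm-1}(1-\LL^kt^m)^{-1}.
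\]
This is \eqref{eqA}.

\begin{remark}\label{rmk:finite}
Everything so far holds over $\FF_q$, with numbers of points in place of motives. The varieties $N_\alpha$ are smooth over any field, the action in Proposition~\ref{prop:key} is given by explicit integer weights, and the Bia{\l}ynicki-Birula theorem holds over any field \cite{Hes}.
\end{remark}

In particular, the right hand side of \eqref{eqA} at $\LL=q$ counts chains in $\FF_q[[x_1,x_2]]^r$. A chain of subsheaves of $\mathcal F$ is a collection of such chains, one at each closed point of $S$ and almost all trivial. The completed local ring at a point of degree $d$ is $\FF_{q^d}[[x_1,x_2]]$, so that point contributes the factor $\prod_{m,k}(1-(q^kt^m)^d)^{-1}$. The product over all closed points is \eqref{eqAglobal}. Theorem~\ref{thmA} is proved.

\begin{example}
Let $r=1$ and $|\lambda|=4$. The partitions $(4)$, $(3,1)$, $(2,2)$, $(2,1,1)$ and $(1^4)$ contribute
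\[
(1+\LL+2\LL^2+\LL^3)+(1+\LL+\LL^2)+(1+\LL)+(1+\LL)+1.
\]
The total $5+4\LL+3\LL^2+\LL^3$ is the coefficient of $t^4$ in the product.
\end{example}

\section{Tools for the proof of Theorem \ref{thmB}}\label{sec:tools}

For a general grading the product $\star$ is not commutative, and we have no product formula for $\sS^J$. Instead we compare the series $\sZ^J$ for different $J$, and compute two of them with vanishing cycles. From now on we assume \eqref{coprime}.

\subsection{Splitting off invertible parts}

\begin{lemma}\label{lem:split}
For $i\neq j$ one has $\sZ^\emptyset=\sE_1\sZ^{\{i\}}$ and $\sZ^{\{j\}}=\sE_0\sZ^{\{i,j\}}$.
\end{lemma}

\begin{proof}
Permuting the indices changes $f$ by a sign and leaves $e$ and $\chi$ unchanged. So we may take $i=1$, $j=2$ and use \eqref{reduction}. A commuting pair splits canonically as the direct sum of a pair with $X_1$ nilpotent and a pair with $X_1$ invertible.

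Suppose $X_1$ is invertible. As $w_1$ generates $\ZZ/\kappa$, the powers of $X_1$ identify all $V_j$ with $V_0$, and $\alpha=m\delta$. Choose $c\geq0$ with $cw_1+w_2\equiv0$ modulo $\kappa$. The pair is then equivalent to the commuting pair
\[
(Y_1,Y_2)=(X_1^\kappa,X_1^cX_2)
\]
on $V_0$, with $Y_1$ invertible. Moreover $X_2$ is nilpotent if and only if $Y_2$ is. By the Feit--Fine formula \cite{FF}, in the motivic form of \cite{BM}, the stacks of such pairs have generating series
\[
\mathsf U_1=\prod_{m\geq1}(1-\LL t^m)^{-1}\ \text{ ($Y_2$ arbitrary)},\qquad\mathsf U_0=\prod_{m\geq1}(1-t^m)^{-1}\ \text{ ($Y_2$ nilpotent)}.
\]
(Over $\FF_q$ these count the conjugacy classes of $Y_2$, by Burnside's lemma.) Since $b(\alpha+m\delta)=b(\alpha)$, we obtain
\begin{equation}\label{Ssplit}
\sS^\emptyset=\mathsf U_1\sS^{\{1\}},\qquad\sS^{\{2\}}=\mathsf U_0\sS^{\{1,2\}}.
\end{equation}
The claim follows from Lemma~\ref{lem:framing}, because $\tau(\mathsf U_c)/\tau^{-1}(\mathsf U_c)=\sE_c$.
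\end{proof}

\begin{lemma}\label{lem:rational}
The coefficients of each $\sZ^J$ lie in $\Lambda$. Their values at $\LL^{1/2}=q^{1/2}$ are the corresponding point counts over $\FF_q$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:framing}, by \eqref{Ssplit} and by symmetry, it suffices to treat $\sS^{\{1\}}$. A nilpotent $X_1$ is a direct sum of graded Jordan blocks, so there are finitely many $G_\alpha$-orbits, the same over every field. The stabiliser of $X_1$ is an extension of a product of general linear groups by a split unipotent group. The matrices $X_2$ commuting with $X_1$ form a vector space. All dimensions involved depend only on the blocks. Now apply \eqref{reduction}.
\end{proof}

\subsection{Vanishing cycles}
We use Saito's mixed Hodge modules \cite{Saito}, and all functors are derived. Let $f$ be a function on a smooth variety $Y$. Let $\psi_f\QQ$ be the unshifted complex of nearby cycles on $f^{-1}(0)$. For $W\subset Y$ locally closed, put
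\[
\Phi_Y(W)=P\bigl(W\cap f^{-1}(0)\bigr)-P\bigl(H_c^\bullet(W\cap f^{-1}(0),\psi_f\QQ)\bigr).
\]
This is additive in $W$. It depends only on $W\cap\Crit f$, because $\QQ\to\psi_f\QQ$ is an isomorphism away from $\Crit f$.

The next lemma is a version with supports of the comparison between nearby and general fibres in \cite{BBS}.

\begin{lemma}\label{lem:nearby}
In the situation of Lemma~\ref{lem:local}, one has $\Phi_Y(W)=P(e(W))$.
\end{lemma}

\begin{proof}
Adding coordinates to the given representation, we get a proper equivariant map
\[
p\colon Y\to E=E_0\times\A^1\times E_+ .
\]
Here $E_0$ has weight zero, $E_+$ has positive weights, the middle coordinate $\xi$ pulls back to $f$, and $W$ is the preimage of a linear subspace $W_0\subset E_0$. Let $g\colon E\to E_0\times\A^1$ be the projection and $g_0$ its restriction over $\xi=0$. Put $\mathcal K=p_!\QQ$. We claim that
\begin{equation}\label{commute}
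g_{0!}\psi_\xi\mathcal K\cong\psi_\xi g_!\mathcal K.
\end{equation}

Nearby cycles commute with duality up to a fixed shift and twist. So it suffices to show that the natural morphism $\psi_\xi g_*\mathcal K'\to g_{0*}\psi_\xi\mathcal K'$ is an isomorphism for the dual $\mathcal K'$ of $\mathcal K$. This can be checked on the underlying constructible complexes. Let $k$ be the inclusion of $\{\mathrm{Re}\,\xi>0\}$ in $E$, and let $\mathcal H=k_*k^*\mathcal K'$. The morphism in question is
\[
(g_*\mathcal H)|_{\xi=0}\to g_{0*}(\mathcal H|_{\xi=0}).
\]
The complexes $\mathcal H$, $g_*\mathcal H$ and $\mathcal H|_{\xi=0}$ are conic for the action of $\mathbb R_{>0}$. The direct image of a conic complex on $E_0$ is its restriction to $E_0$ \cite[Prop.~3.7.5]{KS}. Hence restriction identifies both sides with $\mathcal H|_{E_0}$, which proves \eqref{commute}.

By equivariance, the restriction of $g_!\mathcal K$ to $\xi\neq0$ is pulled back from $\xi=1$. So the right hand side of \eqref{commute} is $(g_!\mathcal K)|_{\xi=1}$. Apply $H_c^\bullet(W_0,-)$ and use that $p$ is proper. We obtain
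\[
H_c^\bullet(W\cap f^{-1}(0),\psi_f\QQ)\cong H_c^\bullet(W\cap f^{-1}(1),\QQ),
\]
and the lemma follows.
\end{proof}

For actions that preserve $f$ we use the compatibility of hyperbolic localisation with nearby cycles. It is due to Richarz \cite{Ric}; for mixed Hodge modules see Descombes \cite{Des1,Des2}.

\begin{theorem}\label{thm:hyperbolic}
Let $\Gm$ act on a smooth quasi-projective variety $Y$, and let $f$ be invariant. Let $F$ be a component of the fixed locus, with inclusion $\iota\colon F^+\to Y$ and limit map $p\colon F^+\to F$. Then $p_!\iota^*\psi_f\QQ\cong\psi_{f|_F}p_!\iota^*\QQ$.
\end{theorem}

Since $p$ is an affine bundle of rank $d^+(F)$ and $f$ is constant on its fibres, this gives
\begin{equation}\label{hyperbolic}
\Phi_Y(F^+)=y^{2d^+(F)}\Phi_F(F).
\end{equation}

\section{The monomial formula and the functional equation}\label{sec:monomial}

In this section we prove Theorem~\ref{thmB}. We need the following facts about $\mathbf T_0$. Its fixed points on $Q_\alpha$ are the $\pi$ with $\bar\pi=\alpha$. The tangent space of $Q_\alpha$ at $\pi$ is $T_\pi$, and it contains no trivial character. For $r=1$ the statements about fixed points and characters are \cite[Lemma~4.1]{BF}. For general $r$, a point fixed by $(\CC^\times)^r$ is a direct sum of ideals $I_a$, cf.~\cite[Lemma~2.10]{BR}, and $(\CC^\times)^r$ acts nontrivially on $\Hom(I_a,R/I_b)$ for $a\neq b$.

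\begin{prop}\label{prop:monomial}
One has
\[
\sZ^{\{1\}}=\sum_\pi\LL^{\ind(\pi)/2}z^{\bar\pi},\qquad\sZ^{\{2,3\}}=\sum_\pi\LL^{-\ind(\pi)/2}z^{\bar\pi}.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:rational} it suffices to compare weight polynomials. Fix $\alpha$ and write $N=N_\alpha$. Only finitely many characters of $\mathbf T_0$ are relevant on $N$. So we may replace $\sigma$ by an integral cocharacter that has the same signs on all of them and has fixed locus $N^{\mathbf T_0}$. It scales $X_i$ with weight $\sigma_i$ and preserves $f$.

We first find the points of $Q_\alpha$ that have a limit under $\sigma$. As $N\to B_\alpha$ is proper, a point has a limit if and only if all functions of negative weight on $B_\alpha$ vanish at its image. The ring $\mathcal O(B_\alpha)$ is generated by traces of cycles \cite{LBP}. On a commuting triple these are traces of monomials $X_1^aX_2^bX_3^c$ on the spaces $V_j$. If $X_1$ is nilpotent, those with $a>0$ vanish, and the others have nonnegative weight. Conversely, if the limit exists then $\Tr X_1^a=0$ for all $a>0$. Hence a point of $Q_\alpha$ has a limit exactly when it lies in $N^{\{1\}}$.

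Now apply Lemma~\ref{lem:nearby} for the scaling of $X_3$, and then \eqref{hyperbolic} for $\sigma$. This gives
\begin{equation}\label{step}
P\bigl(e(N^{\{1\}})\bigr)=\Phi_N(N^{\{1\}})=\sum_F\Phi_N(F^+)=\sum_Fy^{2d^+(F)}\Phi_F(F),
\end{equation}
where $F$ runs over the components of $N^{\mathbf T_0}$.

The critical points of $f|_F$ are the points $\pi\in F$. They are nondegenerate, since the kernel $T_\pi$ of the Hessian of $f$ has no trivial character. The scaling of $X_3$ is a contracting action on $F$ that fixes each $\pi$. For this action the Hessian of $f|_F$ pairs the weights $j$ and $1-j$ perfectly, so exactly half of the weights on $T_\pi F$ are positive. Lemmas~\ref{lem:nearby} and~\ref{lem:local}, applied to $F$, now give
\[
\Phi_F(F)=\sum_{\pi\in F}y^{\dim F}.
\]

Let $d^-(F)$ be the number of negative $\sigma$-weights on $T_N|_F$. Then
\[
2d^+(F)+\dim F=n_\alpha+d^+(F)-d^-(F).
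\]
The Hessian of $f$ is a nondegenerate $\sigma$-invariant form on $T_\pi N/T_\pi$. So $d^+(F)-d^-(F)=\ind(\pi)$ for $\pi\in F$. Substituting in \eqref{step} proves the first formula.

For the second formula use $-\sigma$. A point of $Q_\alpha$ then has a limit exactly when $X_2$ and $X_3$ are nilpotent. The argument is the same, with the scaling of $X_1$ in place of that of $X_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Proposition~\ref{prop:key} and Lemma~\ref{lem:split},
\[
\sZ=\sE_1\sZ^{\{1\}}=\sE_0\sE_1\sZ^{\{2,3\}}.
\]
The first equality and Proposition~\ref{prop:monomial} give \eqref{eqB}. The same proposition shows that $\sZ^{\{2,3\}}=(\sZ^{\{1\}})^\vee$. As $\sE_1^\vee=\sE_{-1}^{-1}$, this equals $\sE_{-1}\sZ^\vee$, and \eqref{eqFE} follows. The statement over $\FF_q$ follows from Remark~\ref{rmk:finite} and Lemma~\ref{lem:rational}.
\end{proof}

\section{Applications}

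\subsection{The dimension bound}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $Z_\alpha(y)$ be the weight polynomial of the coefficient of $z^\alpha$ in $\sZ$, so that
\[
Z_\alpha(y)=\sum_{\bar h=\alpha}y^{-v(h)}P(\Quot^h).
\]
Each nonzero $P(\Quot^h)$ is a polynomial with positive leading coefficient. Therefore, with maxima taken over admissible $h$,
\begin{equation}\label{degrees}
\deg Z_\alpha(y)=\max_{\bar h=\alpha}\bigl(2\dim\Quot^h-v(h)\bigr),\qquad\deg Z_\alpha(y^{-1})\leq\max_{\bar h=\alpha}v(h).
\end{equation}
The coefficient of $t^m$ in $P(\sE_{-1}\sE_0\sE_1)$ has degree at most $(r+2)m$. So \eqref{eqFE} and \eqref{degrees} give \eqref{eqC}. The coefficient of $t^m$ in $P(\sE_1)$ has leading term $y^{(r+2)m}$. So no leading terms cancel on the right of \eqref{eqB}, and comparing degrees gives \eqref{eqCexact}.
\end{proof}

\begin{example}
Take $w=(1,1,1)$ and $r=1$. For $\alpha=\delta$ the only admissible function is $(1,1,1)$, with $\Hilb^h=\PP^2$ and $v=1$. For $\alpha=2\delta$ there are two. The function $(1^6)$ has $\Hilb^h=\PP^2$ and $v=2$, while $(1,2,2,1)$ has $[\Hilb^h]=[\PP^2]^2[\PP^1]$ and $v=4$. Thus
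\[
Z_\delta=y^{-1}+y+y^3,\qquad Z_{2\delta}=y^{-4}+4y^{-2}+6+6y^2+3y^4+y^6.
\]
These satisfy \eqref{eqFE}. For $h=(1,2,2,1)$, both sides of \eqref{eqC} equal $5$.
\end{example}

\subsection{The standard grading}
In this subsection $w=(1,1,1)$ and $r=1$, and all implied constants are absolute. For $p\in\mathbb R^{\ZZ/3}$ put
\[
\Theta(p)=\sum_jp_jp_{j+1}-2\min_jp_jp_{j+1}=\max_j\bigl(p_j(p_{j+1}+p_{j+2})-p_{j+1}p_{j+2}\bigr).
\]

\begin{prop}\label{prop:standard}
Let $h$ be admissible with $\sum h_j=n$, and put $p_j=\frac16(6n)^{2/3}+\bar h_{j-1}-\bar h_j$. Then
\[
\dim\Hilb^h\leq\tfrac12v(h)+\tfrac12\Theta(p)+O(n).
\]
\end{prop}

We first rewrite $v$. Let $\eta(m)$ be $0,1,-1$ for $m\equiv0,1,2$ modulo $3$, and put
\[
\Omega(a,b)=\sum_{i<j}\eta(j-i)a_ib_j
\]
for finitely supported sequences $a,b$. With $s_m=\sum_ih_ih_{i+m}$, definition \eqref{defv} reads
\[
v(h)=\bar h_0-s_0+3\sum_{m>0}\eta(m)s_m.
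\]
The differences $\Delta_j=h_j-h_{j-1}$ satisfy $\sum_i\Delta_i\Delta_{i+m}=2s_m-s_{m-1}-s_{m+1}$. It follows that
\begin{equation}\label{vOmega}
v(h)=\bar h_0+\Omega(\Delta,\Delta).
\end{equation}

\begin{lemma}\label{lem:area}
If $b$ takes values in $\NN$, then $\Omega(b,b)\leq\Theta(\bar b)$.
\end{lemma}

\begin{proof}
Place $b_i$ points at each integer $i$. Call a pair of points \emph{inverted of type $j$} if their positions satisfy $i\equiv j$, $i'\equiv j+1$ and $i'<i$. If there are $m_j$ such pairs, then
\[
\Omega(b,b)=\sum_j\bar b_j\bar b_{j+1}-2\sum_jm_j.
\]
A triple with one point in each residue class contains an inverted pair. Hence $\sum_jm_j\bar b_{j+2}\geq\bar b_0\bar b_1\bar b_2$, which implies $\sum_jm_j\geq\min_j\bar b_j\bar b_{j+1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:standard}]
In \eqref{eqC} we have $3m\leq n$. So it suffices to prove that $v(h')\leq\Theta(p)+O(n)$ whenever $h'$ is admissible and $\bar h-\bar h'\in\NN\delta$.

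Choose a strongly stable ideal $I$ whose quotient has Hilbert function $h'$, for instance the lexicographic one. The monomials in $x_1,x_2$ outside $I$ are the $x_1^ix_2^j$ with $0\leq i<\ell$ and $0\leq j<\lambda_i$, where $\lambda_0>\dots>\lambda_{\ell-1}>0$. Put $L=\sum\lambda_i$. By strong stability $x_1^ix_2^jx_3^k\notin I$ for $j+k<\lambda_i$, so $\sum_i\binom{\lambda_i+1}2\leq n$. We claim that
\begin{equation}\label{iso}
(2L)^{3/2}\leq6\sum_i\binom{\lambda_i+1}2\leq6n.
\end{equation}
Indeed, $2L\leq\lambda_0(\lambda_0+1)$. So deleting $\lambda_0$ lowers $(2L)^{3/2}$ by at most $3\lambda_0\sqrt{2L}\leq6\binom{\lambda_0+1}2$, and \eqref{iso} follows by induction. Also $\ell\leq\sqrt{2L}=O(n^{1/3})$.

As a graded $\CC[x_3]$-module, $R/I$ is a direct sum of $L$ cyclic modules. Let $a_j$ count those that begin in degree $j$, and $b_j$ those that end in degree $j-1$. The difference sequence of $h'$ is $a-b$. The sequence $a$ is a sum of $\ell$ indicator functions of intervals, and the sum of $\eta$ over any interval is $0$ or $\pm1$. Hence $\Omega(a,a)$, $\Omega(a,b)$ and $\Omega(b,a)$ are at most $\ell L=O(n)$ in absolute value, and $\bar a_j=L/3+O(\ell)$. By \eqref{vOmega} and Lemma~\ref{lem:area},
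\begin{equation}\label{vb}
v(h')=\Omega(b,b)+O(n)\leq\Theta(\bar b)+O(n).
\end{equation}

Put $c=\frac16(6n)^{2/3}-\frac13L$, which is nonnegative by \eqref{iso}. Since $\bar a_j-\bar b_j=\bar h_j-\bar h_{j-1}$, we have $\bar b_j+c=p_j+O(n^{1/3})$. The $j$-th quadratic form in the definition of $\Theta$ has derivative $2p_j$ in the direction $(1,1,1)$. So $\Theta$ is nondecreasing in this direction on the positive octant. All entries are $O(n^{2/3})$, and we conclude that
\[
\Theta(\bar b)\leq\Theta\bigl(\bar b+c(1,1,1)\bigr)=\Theta(p)+O(n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:twostep}]
The difference sequence of $h$ is $a-b$, where $a_j=j+1$ for $0\leq j\leq d$, where
\[
(b_d,b_{d+1},b_{d+2})=(D-s,\,s-s',\,s'),
\]
and all other entries vanish. The main term in the statement equals
\[
\Omega(b,b)=b_db_{d+1}+b_{d+1}b_{d+2}-b_db_{d+2}.
\]
Here $n=d^3/6+O(d^2)$, and $a$ is a sum of $d+1$ indicator functions of intervals. As in \eqref{vb}, we get $v(h)=\Omega(b,b)+O(d^3)$ and $p=\bar b+O(d)$. By hypothesis $b_{d+1}$ is the largest entry of $b$, so $\Theta(\bar b)=\Omega(b,b)$. Proposition~\ref{prop:standard} now gives $\dim\Hilb^h\leq\Omega(b,b)+O(d^3)$.

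For the lower bound, $\Hilb^h$ is the locus of pairs of subspaces $I_d\subset R_d$ and $I_{d+1}\subset R_{d+1}$, of codimensions $s$ and $s'$, with $R_1I_d\subset I_{d+1}$. It is thus the zero locus of a section of a bundle of rank $3s'(D-s)$ on a product of two Grassmannians. This product has dimension at least $s(D-s)+s'(D-s')$. So every component has dimension at least $\Omega(b,b)$.
\end{proof}

\subsection{Ungraded quotients: open questions}\label{sec:open}
On the non-commutative Quot scheme of \cite{BR}, the potential has weight three for the standard scaling of $\A^3$. It then contains cubic terms on the attracting fibres, and Lemma~\ref{lem:local} does not apply. Passing to $\mu_3$-fixed points lowers the weight to one, but the resulting formula sees only the graded quotients.

\begin{question}
Is there an analogue of \eqref{eqC} for the Hilbert--Samuel strata of the punctual Quot scheme of $\A^3$?
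\end{question}

The coefficients of \eqref{eqA} are polynomials in $\LL$ with nonnegative coefficients, but our proof produces no cells.

\begin{question}
Is there a natural differential on $\bigoplus_{|\lambda|=n}H^\bullet(\Nest_r^\lambda,\QQ)$, given by correspondences, whose cohomology is pure of Tate type with the Betti numbers predicted by \eqref{eqA}?
\end{question}

\begin{thebibliography}{99}

\bibitem{BR} S.~V. Beentjes and A.~T. Ricolfi, \emph{Virtual counts on Quot schemes and the higher rank local DT/PT correspondence}, Math. Res. Lett. \textbf{28} (2021).

\bibitem{BBS} K.~Behrend, J.~Bryan and B.~Szendr\H{o}i, \emph{Motivic degree zero Donaldson--Thomas invariants}, Invent. Math. \textbf{192} (2013), 111--160.

\bibitem{BF} K.~Behrend and B.~Fantechi, \emph{Symmetric obstruction theories and Hilbert schemes of points on threefolds}, Algebra Number Theory \textbf{2} (2008), 313--345.

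\bibitem{BB} A.~Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. \textbf{98} (1973), 480--497.

\bibitem{BI} J.~Brian\c con and A.~Iarrobino, \emph{Dimension of the punctual Hilbert scheme}, J. Algebra \textbf{55} (1978), 536--544.

\bibitem{BM} J.~Bryan and A.~Morrison, \emph{Motivic classes of commuting varieties via power structures}, J. Algebraic Geom. \textbf{24} (2015), 183--199.

\bibitem{CEVV} D.~Cartwright, D.~Erman, M.~Velasco and B.~Viray, \emph{Hilbert schemes of 8 points}, Algebra Number Theory \textbf{3} (2009), 763--795.

\bibitem{Cheah} J.~Cheah, \emph{Cellular decompositions for nested Hilbert schemes of points}, Pacific J. Math. \textbf{183} (1998), 39--90.

\bibitem{Des1} P.~Descombes, \emph{Cohomological DT invariants from localization}, J. Lond. Math. Soc. \textbf{106} (2022); arXiv:2106.02518.

\bibitem{Des2} P.~Descombes, \emph{Hyperbolic localization of the Donaldson--Thomas sheaf}, arXiv:2201.12215.

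\bibitem{ES} G.~Ellingsrud and S.~A. Str\o mme, \emph{On the homology of the Hilbert scheme of points in the plane}, Invent. Math. \textbf{87} (1987), 343--352.

\bibitem{Evain} L.~Evain, \emph{Irreducible components of the equivariant punctual Hilbert schemes}, Adv. Math. \textbf{185} (2004), 328--346.

\bibitem{FGLR} N.~Fasola, M.~Graffeo, D.~Lewa\'nski and A.~T. Ricolfi, \emph{Invariants of nested Hilbert and Quot schemes on surfaces}, arXiv:2503.14175.

\bibitem{FF} W.~Feit and N.~J. Fine, \emph{Pairs of commuting matrices over a finite field}, Duke Math. J. \textbf{27} (1960), 91--94.

\bibitem{GGGL} F.~Giovenzana, L.~Giovenzana, M.~Graffeo and P.~Lella, \emph{New components of Hilbert schemes of points and 2-step ideals}, arXiv:2507.02789.

\bibitem{Goe} L.~G\"ottsche, \emph{On the motive of the Hilbert scheme of points on a surface}, Math. Res. Lett. \textbf{8} (2001), 613--627.

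\bibitem{GL} M.~Graffeo and P.~Lella, \emph{Components of the nested Hilbert scheme of few points}, arXiv:2601.16765.

\bibitem{HS} M.~Haiman and B.~Sturmfels, \emph{Multigraded Hilbert schemes}, J. Algebraic Geom. \textbf{13} (2004), 725--769.

\bibitem{Hes} W.~H. Hesselink, \emph{Concentration under actions of algebraic groups}, Lecture Notes in Math. \textbf{867}, Springer, 1981, 55--89.

\bibitem{Iar} A.~Iarrobino, \emph{Reducibility of the families of $0$-dimensional schemes on a variety}, Invent. Math. \textbf{15} (1972), 72--77.

\bibitem{Jel} J.~Jelisiejew, \emph{Open problems in deformations of Artinian algebras, Hilbert schemes and around}, arXiv:2307.08777.

\bibitem{JT} Y.~Jiang and R.~P. Thomas, \emph{Virtual signed Euler characteristics}, J. Algebraic Geom. \textbf{26} (2017), 379--397.

\bibitem{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

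\bibitem{King} A.~D. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. \textbf{45} (1994), 515--530.

\bibitem{LBP} L.~Le Bruyn and C.~Procesi, \emph{Semisimple representations of quivers}, Trans. Amer. Math. Soc. \textbf{317} (1990), 585--598.

\bibitem{Mor} A.~Morrison, \emph{Motivic invariants of quivers via dimensional reduction}, Selecta Math. \textbf{18} (2012); arXiv:1103.3819.

\bibitem{Moz} S.~Mozgovoy, \emph{Motivic classes of Quot-schemes on surfaces}, arXiv:1911.07561.

\bibitem{Ric} T.~Richarz, \emph{Spaces with $\mathbb G_m$-action, hyperbolic localization and nearby cycles}, J. Algebraic Geom. \textbf{28} (2019); arXiv:1611.01669.

\bibitem{RT} T.~Ryan and G.~Taylor, \emph{Irreducibility and singularities of some nested Hilbert schemes}, J. Algebra \textbf{609} (2022).

\bibitem{Saito} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

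\bibitem{Sivic} K.~\v{S}ivic, \emph{2-step ideals and commuting matrices}, arXiv:2609.24491.

\end{thebibliography}

\end{document}
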